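\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\renewcommand{\SS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sch}{\operatorname{Sch}}
\newtheorem{proposition}{Proposition}

\title{\textbf{How Long the Junction Remembers:\\
All-Orders Infrared Dynamics of Two Linked SYK Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Sachdev--Ye--Kitaev systems with independent disorder are joined by a bilinear link of strength $g(t)$. Existing analytic results on the memory of this junction are perturbative and need $g\ll T$. We treat arbitrary $g/T$, including zero initial temperature, at large $N$ and energies far below the SYK scale $J$. The standard soft-mode reduction gives one nonlinear causal equation, about which we prove the following. Every protocol has a global solution and thermalizes. In a suitable time variable the equation is solved by quadratures, and the entropy produced is exactly quadratic in the source. The final temperature exceeds $0.59|g|$ however slowly the link is opened, and this heating cuts off the logarithm in the work. At equal work, the memory in the open link's expectation value decays faster than $e^{-\pi T_ft}$, yet never vanishes identically for distinct protocols. A permanent record survives as a shift of the boundary clock. We find the sharp growth of the largest shift that can be written at given work in a time $L$: it is linear in $L$ for a bounded link, and its logarithm is asymptotic to $\sqrt{2(T_f-T_0)L/\pi}$ for an unrestricted one.
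\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:intro}

Opening a link between two many-body systems does work on them. If they thermalize, the work should be all that their late-time state retains. Soft modes can delay or prevent this, and deciding whether they do requires control of a driven system for all times.

The Sachdev--Ye--Kitaev (SYK) model is a natural place to try, because its low-energy dynamics reduce to a single reparametrization mode~\cite{MS,KS,MSY}. Vahedi~\cite{V1} posed the question for two $q=4$ systems with independent disorder. He obtained the cross-correlation to first order in the link, $\delta G_{LR}=i\,G\circ g\circ G$, found a logarithmic susceptibility, and predicted a logarithmic dependence of the work on the switching time. Memory at large $N$ was left open. His sequel~\cite{V2} identified a permanent record, a shift of the boundary clock that grows linearly with the time the link stays open. It is derived at second order in the window $g\ll T$ and tested against numerical Kadanoff--Baym solutions.

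That window excludes the cold initial state of Ref.~\cite{V1} and the whole range $g^2/J\ll T\lesssim g$, where the link acts back strongly on the soft mode. For the related SYK$_4$+SYK$_2$ model this range was studied in equilibrium by Lunkin, Kitaev and Feigel'man~\cite{LKF}, and for small soft-mode fluctuations under modulation by Lunkin and Feigel'man~\cite{LF}. We use the same effective action. Schwarzian equations with sources or baths appear in Refs.~\cite{MSY,JMS,AMS}. In particular, Joshi, Mukhopadhyay and Soloviev~\cite{JMS} use Rindler time and the linearity of the dilaton equation, as we do, and discuss a second law that holds \emph{if} the solution settles down. Exact SYK quenches are also known at large $q$; see, for example, Ref.~\cite{Louw}. To our knowledge, global existence and relaxation under an arbitrary drive have not been established for the Schwarzian mode with a relevant source.

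\paragraph{Summary of results.} The formula $G_{LR}=i\,G\circ g\circ G$ extends to all orders in $g/T$ once $G$ is evaluated on the solution of a closed scalar equation, Eq.~\eqref{eq:main}. This equation has a unique global solution for every protocol (Proposition~\ref{p:global}). The solution thermalizes exponentially and obeys an exact entropy formula (Proposition~\ref{p:thermal}), and it is given by quadratures in the time of the horizon (Proposition~\ref{p:quad}). We derive the work law predicted in Ref.~\cite{V1}, together with its cutoff (Proposition~\ref{p:work}). At equal work the memory in $\langle\OO\rangle$ is short-lived but complete (Proposition~\ref{p:inject}), and the clock record of Ref.~\cite{V2} obeys sharp all-orders bounds (Proposition~\ref{p:cap}).

Two levels of argument are involved. Equation~\eqref{eq:main} follows from large-$N$ and low-energy power counting, at the usual standard of the SYK literature. The propositions are mathematical statements about that equation and involve no further approximation.

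\paragraph{Organization.} Section~\ref{sec:model} fixes the model and Sec.~\ref{sec:largeN} derives the closed equation. Section~\ref{sec:clock} rewrites it in clock time. Sections~\ref{sec:thermal}, \ref{sec:work} and~\ref{sec:memory} treat thermalization, work and memory. Section~\ref{sec:discussion} discusses the scope of the results and Sec.~\ref{sec:conclusions} concludes. Three estimates are proved in the appendices.

%=====================================================================
\section{Model, protocol and observables}
\label{sec:model}

We use the model and normalization of Ref.~\cite{V1}:
\begin{equation}
H(t)=H_L+H_R+g(t)\,\OO,\qquad \OO=i\sum_{i=1}^N\chi^L_i\chi^R_i,\qquad \{\chi^a_i,\chi^b_j\}=\delta_{ij}\delta^{ab}.
\end{equation}
Here $H_L$ and $H_R$ are quartic SYK Hamiltonians with independent couplings of variance $3!J^2/N^3$. Both systems start in equilibrium at a temperature $T_0\ge0$, with $N\to\infty$ taken first.

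A \emph{protocol} is a smooth function $g(t)$, not identically zero, with $g=0$ for $t\le t_0$ and $g=g_f$ for $t\ge t_1$. It need not be monotonic, weak or slow, and it may include a stage at a small coupling before the main opening. It is \emph{closed} if $g_f=0$. The \emph{infrared limit} is $J\to\infty$ at fixed $T_0$ and $g(t)$.

The work is $W=\int\dot g\langle\OO\rangle\dd t$. For two protocols with the same $T_0$, $g_f$ and $W$, the memory functional of an observable $X$ is $\mathcal M_X(t)=X(t;1)-X(t;2)$.

Two constants enter. The Schwarzian coefficient of one system is $C\simeq0.0100\,N/J$, its specific heat being $4\pi^2CT$~\cite{MS}. The coefficient of the logarithmic susceptibility is $\kappa=N/(\sqrt\pi J)$~\cite{V1}. We work with
\begin{equation}
\lambda=\sqrt{\frac{\kappa}{8C}}\;g\simeq2.65\,g,\qquad \langle\OO\rangle=-\sqrt{8C\kappa}\;h,\qquad p=\pi T .
\label{eq:units}
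\end{equation}
The letter $K$ denotes constants that may change from line to line.

%=====================================================================
\section{Large-$N$ description}
\label{sec:largeN}

\subsection{Reduction to the soft mode}

With independent disorder, the average introduces only $LL$ and $RR$ bilocal fields. Integrating out the fermions gives the Euclidean action
\begin{equation}
I=\sum_{a=L,R}I_{\rm SYK}[G_a,\Sigma_a]-\frac N2\Tr\ln\left(1-\mathcal G_L\,g\,\mathcal G_R\,g\right),\qquad \mathcal G_a=(\partial-\Sigma_a)^{-1}.
\end{equation}
Let $E$ be the common scale of $g$, $T$ and the switching rate. In frequency space $\mathcal G_a\sim(JE)^{-1/2}$, so the $n$th term of the logarithm is $O(N(E/J)^n)$ per time $1/E$. Reparametrizations cost the Schwarzian action, which is $O(NE/J)$ and competes with the $n=1$ term. All other modes have stiffness $O(N)$. They are displaced by $O(E/J)$ and change the action by $O(NE^2/J^2)$. Up to relative corrections of order $E/J$ times logarithms, therefore,
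\begin{equation}
I=-C\sum_a\int\dd\tau_1\,\Sch(f_a,\tau_1)-\frac N2\iint\dd\tau_1\dd\tau_2\;g_1g_2\,G_{f_L}G_{f_R},
\label{eq:soft}
\end{equation}
as in Refs.~\cite{LKF,LF}. Here $|G_f|=(4\pi)^{-1/4}(J|u|)^{-1/2}$, with $u=(f_1-f_2)/\sqrt{f_1'f_2'}$. Separations of order $1/J$ contribute a term proportional to $\int g^2$ that is independent of $f$ at this order. It fixes a cutoff $\Lambda\propto J$. The initial state is symmetric between the two systems, so we set $f_L=f_R=f$.

\subsection{A closed equation}

Vary $f$ by $\tau_1\to\tau_1+\epsilon(\tau_1)$. The first term of Eq.~\eqref{eq:soft} changes by $2C\int\epsilon\,\Sch'$. The kernel $\Pi=NG_f^2=\kappa/(2|u|)$ changes by $(\epsilon_1\partial_1+\tfrac12\epsilon_1')\Pi+(1\leftrightarrow2)$. Put $O(\tau_1)=-\int_{|\tau_{12}|>\delta}\Pi\,g_2\,\dd\tau_2$. The moving endpoints give
\[
O'=-\int_{|\tau_{12}|>\delta}g_2\,\partial_1\Pi\,\dd\tau_2+\kappa g'+o(1),
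\]
so the second term changes by $\int\epsilon\,[\tfrac12(gO'-g'O)-\kappa gg']$. Stationarity requires
\begin{equation}
2C\,\Sch'=\tfrac12(g'O-gO')+\kappa gg'.
\label{eq:euclid}
\end{equation}
The last term is the anomaly of an operator of dimension $\tfrac12$.

The same variation can be made on the Keldysh contour. There the two branches cancel at later times, and $O=\langle\OO\rangle$ is the integral of $g$ against the retarded kernel $-\kappa/u$. A contact term proportional to $g$ is absorbed in $\Lambda$ and drops out of Eq.~\eqref{eq:euclid}. In real time let $V=-\tfrac12\Sch(f,t)$. Then
\begin{gather}
\partial_t^2u(t,s)=V(t)\,u(t,s),\qquad u(s,s)=0,\qquad \partial_tu(t,s)|_{t=s}=1,\label{eq:u}\\
h(t)=\lim_{\delta\to0}\left[\int_{-\infty}^{t-\delta}\frac{\lambda(s)\,\dd s}{u(t,s)}+\lambda(t)\ln\Lambda\delta\right],\label{eq:h}
\end{gather}
and Eq.~\eqref{eq:euclid} becomes
\begin{equation}
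\boxed{\;\dot V=\lambda\dot h-\dot\lambda h+2\lambda\dot\lambda,\qquad V=p_0^2\quad\text{for }t\le t_0.\;}
\label{eq:main}
\end{equation}
Neither $N$, $J$ nor $\Lambda$ affects $V$. The integrated form is
\begin{equation}
V=\EE+\lambda h+\lambda^2,\qquad \EE(t)=p_0^2-2\int_{-\infty}^t\dot\lambda h\,\dd s .
\label{eq:int}
\end{equation}
The energy is $4C\EE$ up to a constant, and $W=4C(\EE_f-p_0^2)$.

\subsection{Correlators and equilibrium}

The diagonal correlator is $G_V$, given for $t>s$ by $\langle\chi(t)\chi(s)\rangle=(4\pi)^{-1/4}[iJu(t,s)]^{-1/2}$. The off-diagonal Dyson equation then gives, to leading order in $1/J$ and all orders in $g/T$,
\begin{equation}
G_{LR}=i\,G_V\circ g\circ G_V,\qquad
G^R_{LR}(t,s)=-\frac{i\,\theta(t-s)}{\sqrt\pi J}\int_s^t\frac{g(r)\,\dd r}{\sqrt{u(t,r)\,u(r,s)}}.
\label{eq:GLR}
\end{equation}
Setting $V=p_0^2$ recovers the first-order result of Ref.~\cite{V1}. Iterating Eq.~\eqref{eq:int} generates the ladder corrections, which are of relative size $g^2t^2$ and are not suppressed by $1/J$.

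In equilibrium $V=p^2$ and $h=\lambda\ln(2\Lambda/p)$. The energy is $4C\EE_{\rm eq}$ and the entropy above the residual value is $8\pi C\SS_{\rm eq}$, where
\begin{equation}
\EE_{\rm eq}=p^2-\lambda^2-\lambda^2\ln\frac{2\Lambda}p,\qquad \SS_{\rm eq}=p-\frac{\lambda^2}{2p}.
\label{eq:eq}
\end{equation}
Both increase strictly with $p$. They agree with the thermodynamics of Refs.~\cite{LKF,V2}.

%=====================================================================
\section{The dynamics in clock time}
\label{sec:clock}

\subsection{Clocks}

Let $\psi$ solve $\ddot\psi=V\psi$, with $\psi=e^{p_0(t-t_0)}$ for $t\le t_0$. A \emph{solution} is a continuous $V$ that satisfies Eq.~\eqref{eq:int} and has $\psi>0$. Positivity ensures that $u(t,s)=\psi(t)\psi(s)\int_s^t\psi^{-2}>0$ for $t>s$. Since $\partial_t[1/u-1/(t-s)]$ is locally bounded, $h$ and $V$ are then $C^1$. We write $w=\dot\psi/\psi$, so that $V=\dot w+w^2$.

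A \emph{clock} is a time coordinate $\sigma$ whose rate $y=\dot\sigma>0$ obeys
\begin{equation}
\dot y=2y(y-w),\qquad\text{that is,}\qquad \frac{\dd}{\dd t}\frac1y=\frac{2w}y-2 .
\label{eq:clock}
\end{equation}
The second form shows that \emph{any} positive value of $y$ at a given time extends to a clock on the whole past. From now on a prime means $\dd/\dd\sigma$. We have $\psi\propto e^\sigma/\sqrt y$, and hence
\begin{equation}
w=y-\frac{y'}2,\qquad V=y^2-\frac{yy''}2+\frac{y'^2}4,\qquad u(t,s)=\frac{\sinh[\sigma(t)-\sigma(s)]}{\sqrt{y(t)y(s)}}.
\label{eq:kin}
\end{equation}
Before $t_0$ one has $y=p_0+\text{const}\cdot e^{2\sigma}$, and $\sigma\to-\infty$ as $t\to-\infty$.

The source seen by the clock is $j=\lambda/\sqrt y$. For $m=1,3,5,\dots$ define
\begin{gather}
b_m(\sigma)=\int_{-\infty}^\sigma e^{-m(\sigma-\bar\sigma)}j'(\bar\sigma)\,\dd\bar\sigma,\qquad B=\sum_m\frac{b_m}m,\qquad R=\sum_m\frac{b_m^2}m,\\
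\SS(\sigma)=p_0+2\int_{-\infty}^\sigma\sum_mb_m^2\,\dd\bar\sigma .
\end{gather}
The sums converge because $|b_m|\le\sup|j'|/m$. Note that $\SS$ is nondecreasing and $\SS+R\ge p_0$.

\subsection{Two identities}

\begin{proposition}\label{p:id}
For every solution and every clock,
\begin{gather}
\boxed{\;y-\tfrac14y''=\SS+\tfrac12j^2-jB+R\;}\label{eq:id1}\\
\boxed{\;\EE=w^2+2y\,(\SS+R-w)-\lambda^2\ln(2\Lambda/y)\;}\label{eq:id2}
\end{gather}
\end{proposition}

\begin{proof}
In clock time the kernel of Eq.~\eqref{eq:h} is $1/\sinh x=-\partial_x\ln\coth(x/2)$, and the cutoff is $y\delta$. Integrating by parts and using $\ln\coth(x/2)=2\sum_me^{-mx}/m$ gives
\begin{equation}
h=\lambda\ln(2\Lambda/y)-2\sqrt y\,B .
\label{eq:hB}
\end{equation}
For any positive rate $y$, if $\lambda=\sqrt y\,j$ and $h=\sqrt y\,o+\lambda\ln(\Lambda/y)$, differentiation gives
\begin{equation}
\lambda\dot h-\dot\lambda h+2\lambda\dot\lambda=y^2\left[jo'-j'o+(j^2)'\right].
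\label{eq:cov}
\end{equation}
Here $o=j\ln2-2B$, and $\dot V=y^2(2y'-\tfrac12y''')$ by Eq.~\eqref{eq:kin}. Equation~\eqref{eq:main} is thus equivalent to
\[
(y-\tfrac14y'')'=(\tfrac12j^2-jB)'+2j'B .
\]
From $b_m'=j'-mb_m$ we get $(\SS+R)'=2j'B$. Integrating from the far past, where $y-\tfrac14y''=p_0$, gives Eq.~\eqref{eq:id1}.

Next, Eq.~\eqref{eq:kin} can be written as $V=2y(y-\tfrac14y'')+w^2-2yw$. Insert this, Eq.~\eqref{eq:id1} and Eq.~\eqref{eq:hB} into $\EE=V-\lambda h-\lambda^2$. The terms in $jB$ cancel, and Eq.~\eqref{eq:id2} remains.
\end{proof}

\subsection{Global existence}

The quantities $\EE$, $w$ and $\lambda$ do not depend on the clock, while the present value of $y$ can be chosen freely. This turns Eq.~\eqref{eq:id2} into an a priori bound.

\begin{proposition}\label{p:global}
For every protocol and every $T_0\ge0$ there is a unique solution, and it exists for all times. It satisfies $w\ge p_0$ and
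\begin{equation}
\EE\ \ge\ w^2-2Y(w-p_0)-\lambda^2\ln(2\Lambda/Y)\qquad\text{for every }Y>0 .
\label{eq:apriori}
\end{equation}
\end{proposition}

\begin{proof}
Apply Eq.~\eqref{eq:id2} to the clock with $y(t)=Y$ and use $\SS+R\ge p_0$. This gives Eq.~\eqref{eq:apriori} as long as the solution exists. Letting $Y\to\infty$ gives $w\ge p_0$. Appendix~\ref{app:exist} proves local existence and uniqueness, and shows that $w\ge0$ excludes blow-up.
\end{proof}

%=====================================================================
\section{Thermalization and entropy production}
\label{sec:thermal}

One clock is distinguished. The \emph{horizon clock} is
\begin{equation}
\frac1{y(t)}=2\int_t^\infty\dd r\,\exp\left(-2\int_t^rw\right).
\label{eq:horizon}
\end{equation}
The proof below shows that the integral converges. This is the only clock for which $1/y$ stays bounded at late times, and we use it from now on.

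\subsection{Every protocol thermalizes}

Define $p_f=\pi T_f$ by $\EE_{\rm eq}(p_f,\lambda_f)=\EE_f$, so that it depends on the protocol only through $g_f$ and $W$. With $\eta=\lambda_f^2/p_f^2$ let
\begin{equation}
Z(z)=z+2+2\eta\sum_{m\ \rm odd}\frac1{(m+2)(m+z)},\qquad \gamma_*=-\max\{\operatorname{Re}z:Z(z)=0\}.
\label{eq:Z}
\end{equation}
For $\eta>0$ we have $1<\gamma_*\le2$. Indeed, $\operatorname{Re}Z\ge1$ for $\operatorname{Re}z\ge-1$ apart from the pole at $z=-1$. The sum telescopes to zero at $z=-2$, so $Z(-2)=0$, and there are finitely many zeros with $\operatorname{Re}z\ge-2$.

\begin{proposition}\label{p:thermal}
For every protocol and every $T_0\ge0$:
\begin{enumerate}
\item[(i)] $y\to p_f>0$, $V\to p_f^2$ and $h\to\lambda_f\ln(2\Lambda/p_f)$ as $t\to\infty$.
\item[(ii)] If $g_f\ne0$, the deviations are $O(e^{-\gamma p_ft})$ for every $\gamma<\gamma_*$. If $g_f=0$, they are $O(e^{-p_ft})$.
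\item[(iii)] The entropy produced is $8\pi C\,Q[j]>0$, where
\begin{equation}
\boxed{\;p_f-\frac{\lambda_f^2}{2p_f}-p_0=Q[j]:=\frac14\int_{-\infty}^\infty\dd k\,\frac{\tanh(\pi k/2)}k\,\big|\widetilde{j'}(k)\big|^2\;}
\label{eq:Q}
\end{equation}
and $\widetilde{j'}(k)=\int e^{ik\sigma}j'\,\dd\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\lambda_f\neq0$, and take $t\ge t_1$.

\emph{Bounds.} Equation~\eqref{eq:apriori} excludes $w=p_0$. Choosing $Y=\lambda_f^2/[2(w-p_0)]$ in it gives
\[
\EE_f\ge w^2-\lambda_f^2-\lambda_f^2\ln\left[4\Lambda(w-p_0)/\lambda_f^2\right].
\]
The right side diverges as $w\downarrow p_0$ and as $w\to\infty$. Hence $w$ stays in an interval $[w_-,w_+]$ with $w_->0$. By Eq.~\eqref{eq:horizon} so does $y$, and $\sigma\to\infty$. Then $y'=2(y-w)$ and $j'$ are bounded. Equation~\eqref{eq:id2} shows that $\SS+R$ is bounded, so $\SS$ increases to a finite limit $\SS_\infty$.

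\emph{Convergence.} Each $b_m$ is now square integrable and has a bounded derivative, so $b_m\to0$. Since $|b_m|\le K/m$, dominated convergence gives $B,R\to0$. Equation~\eqref{eq:id1} becomes
\begin{equation}
y-\frac{\lambda_f^2}{2y}-\frac{y''}4\longrightarrow\SS_\infty .
\label{eq:limit}
\end{equation}
In particular $y''$ and $j''$ are bounded, so $b_1'=j'-b_1$ is uniformly continuous. Because $b_1\to0$, this forces $b_1'\to0$. Thus $j'\to0$ and $y'\to0$.

Integrating Eq.~\eqref{eq:limit} over unit intervals now gives $\SS_{\rm eq}(y,\lambda_f)\to\SS_\infty$. By monotonicity $y$ has a limit, and then $y''\to0$. Equation~\eqref{eq:id2} identifies the limit as $p_f$, and Eqs.~\eqref{eq:kin} and~\eqref{eq:hB} give (i). The rate in (ii) is proved in Appendix~\ref{app:rate}.

\emph{Closed protocols.} If $\lambda_f=0$, then $V=\EE_f$ after $t_1$, and $Y\to0$ in Eq.~\eqref{eq:apriori} gives $\EE_f\ge w^2$. If $\EE_f$ were zero, Eq.~\eqref{eq:id2} would give $\SS+R=0$ in any clock, and hence $j\equiv0$. So $p_f>0$, and $\dot w=p_f^2-w^2$ gives $w\to p_f$ and $y\to p_f$. After $t_1$ we have $b_m\propto e^{-m\sigma}$ and $\SS+R$ is constant. Equations~\eqref{eq:id1} and~\eqref{eq:hB} then give $\SS_\infty=p_f$, $y=p_f+\text{const}\cdot e^{-2\sigma}$ and $h=O(e^{-\sigma})$.

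\emph{Entropy.} In both cases $\SS_{\rm eq}(p_f,\lambda_f)-p_0=2\sum_m\int b_m^2$. Plancherel's theorem and $\sum_m(k^2+m^2)^{-1}=\pi\tanh(\pi k/2)/(4k)$ give (iii).
\end{proof}

By Eq.~\eqref{eq:kin}, $u(t+x,t)\,p_f/\sinh(p_fx)\to1$ at the same rate, uniformly in $x>0$. So $G_{LL}$ and $G^R_{LR}$ become thermal too.

For a weak link $y\simeq p_0$, and Eq.~\eqref{eq:Q} is the Kubo formula for the dissipated work. The proposition says that this second-order formula is \emph{exact} when the source is expressed in horizon time.

\subsection{Solution by quadratures}

\begin{proposition}\label{p:quad}
For every protocol,
\begin{equation}
y(\sigma)=\int\dd\bar\sigma\,e^{-2|\sigma-\bar\sigma|}\left[\SS+\tfrac12j^2-jB+R\right](\bar\sigma),\qquad t=\int\frac{\dd\sigma}y,\qquad\lambda=j\sqrt y,
\label{eq:quad}
\end{equation}
and $y\ge p_0$. Conversely, let $p_0>0$ and let $j\not\equiv0$ be smooth with compact support. Then Eq.~\eqref{eq:quad} defines a closed protocol together with its horizon clock, and $p_f=p_0+Q[j]$.
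\end{proposition}

\begin{proof}
The rate $y$ is bounded, and Eq.~\eqref{eq:quad} is the unique bounded solution of Eq.~\eqref{eq:id1}. The bound $y\ge p_0$ follows from $w\ge p_0$ and Eq.~\eqref{eq:horizon}.

For the converse, suppose that Eq.~\eqref{eq:quad} gives $\inf y>0$. The steps leading to Eq.~\eqref{eq:id1} are reversible, so we obtain a solution, and $y$ is its horizon clock. It remains to prove positivity. The bounded function $y-p_0$ is quadratic in $j$ and independent of $p_0$. If $j$ is multiplied by a small constant, then $\inf y>0$, and so $y\ge p_0$ by the first part. By homogeneity $y\ge p_0$ at every amplitude.
\end{proof}

Profiles with the same $|\widetilde{j'}|$, such as $j(\sigma)$ and $j(-\sigma)$, therefore give closed protocols with exactly equal work at any amplitude.

%=====================================================================
\section{Work and its infrared cutoff}
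\label{sec:work}

Let $g_f\neq0$. The equilibrium state with the initial entropy has
\begin{equation}
p_{\rm ad}=\tfrac12\left(p_0+\sqrt{p_0^2+2\lambda_f^2}\right),\qquad W_{\rm ad}=4C\left[\EE_{\rm eq}(p_{\rm ad},\lambda_f)-p_0^2\right].
\end{equation}

\begin{proposition}\label{p:work}
Every protocol has $W>W_{\rm ad}$ and $\pi T_f>p_{\rm ad}\ge|\lambda_f|/\sqrt2$. For $g(t)=g_fF(t/\tau)$, with $F$ a fixed smooth step from $0$ to $1$, and $\varepsilon=\tau(|\lambda_f|+p_0)\to0$,
\begin{equation}
\boxed{\;W-W_{\rm ad}=\frac{Ng_f^2}{2\sqrt\pi J}\left[\ln\frac1{\mu\tau_*}+O(\varepsilon^2)\right],\qquad \mu=\frac{p_{\rm ad}}2\exp\left(-\frac{p_{\rm ad}-p_0}{2p_{\rm ad}}\right)\;}
\label{eq:Wlaw}
\end{equation}
where $\ln(\tau_*/\tau)=\iint\dd F(x)\,\dd F(\bar x)\ln|x-\bar x|$.
\end{proposition}

\begin{proof}
The inequalities follow from $Q>0$ and the monotonicity of Eq.~\eqref{eq:eq}.

For the expansion use units with $\tau=1$. Since $V$ does not depend on $\Lambda$, we may estimate it with $\Lambda=1$. During the switch, Eq.~\eqref{eq:hw} below gives $h=O(\lambda_f)$ as long as $w\le1$. Equation~\eqref{eq:int} and continuity then give $V=O(\varepsilon^2)$ and $w=O(\varepsilon)$ throughout. Hence $1/u=1/(t-s)+O(\varepsilon^2)$, and for general $\Lambda$
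\[
h(t)=\int^t\dot\lambda(s)\ln[\Lambda(t-s)]\,\dd s+O(\varepsilon^2\lambda_f),\qquad \EE_f=p_0^2-\lambda_f^2\left[\ln\Lambda\tau_*+O(\varepsilon^2)\right].
\]
Subtract $\EE_{\rm eq}(p_{\rm ad},\lambda_f)$, and use $\lambda_f^2=2p_{\rm ad}(p_{\rm ad}-p_0)$ and $4C\lambda_f^2=\kappa g_f^2/2$.
\end{proof}

The coefficient of the logarithm is the one predicted in Ref.~\cite{V1}, where $\mu$ was undetermined. For $g_f\ll T_0$ we find $\mu=\pi T_0/2$. From a cold start,
\begin{equation}
\mu=\frac{|\lambda_f|}{2\sqrt{2e}}\simeq0.57\,|g_f|,\qquad
(\pi T_f)^2=\frac{\lambda_f^2}2\left[\mathsf W\!\left(\frac{8e^2}{\lambda_f^2\tau_*^2}\right)+O(\varepsilon^2)\right],
\end{equation}
with $\mathsf W$ the Lambert function. The cutoff is generated by the switch itself and lies far above the equilibrium gap, which is of order $g_f^2/J$~\cite{V2}. Since $W>W_{\rm ad}$ for all protocols, the logarithm cannot continue to $\tau\gg1/\mu$.

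The bound $T_f>0.59|g_f|$ reflects the residual entropy, which the coupled system can hold only at nonzero temperature. This mechanism was noted for another SYK quench in Ref.~\cite{Haldar}. For a weak link and $\tau_*=1/\Lambda$, our formulas reduce to the sudden and adiabatic heating of Ref.~\cite{V2}.

%=====================================================================
\section{Memory at equal work}
\label{sec:memory}

\subsection{The link forgets quickly, but not exactly}

Two protocols with the same $T_0$, $g_f$ and $W$ have the same $T_f$. For $g_f\ne0$, Propositions~\ref{p:thermal} and~\ref{p:work} therefore give
\begin{equation}
\mathcal M_\OO(t)=O\!\left(e^{-\gamma\pi T_ft}\right)\quad\text{for some }\gamma>1,\qquad \frac1{\pi T_f}<\frac{\sqrt2}{|\lambda_f|}\simeq\frac{0.53}{|g_f|}.
\label{eq:forget}
\end{equation}
At zero temperature, linear response suggests a tail decaying only as a power of $t$. The heating removes it. Nevertheless, the decaying signal determines the protocol.

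\begin{proposition}\label{p:inject}
Let two protocols have the same $T_0$, $g_f$ and $W$. If $\mathcal M_\OO$ vanishes on an open time interval after both have ended, the protocols are identical.
\end{proposition}

\begin{proof}
Choose $t_a<t_b$ in that interval. By Eq.~\eqref{eq:int} the two solutions have the same $V$ on $[t_a,t_b]$. For $n=1,2$ and $s<t_b$ put
\[
\varphi_n(s)=u_n(t_b,s)>0,\qquad x=\int_{t_a}^s\varphi_n^{-2},\qquad Y_n=\varphi_n^{-2},\qquad\rho_n=\lambda_n\varphi_n .
\]
The coordinate $x$ maps $(-\infty,t_b)$ onto an interval $(x_n,\infty)$. We regard $Y_n$ and $\rho_n$ as functions of $x$, extending $\rho_n$ by zero to the left. For $x\ge0$ they are the same for both protocols.

Since $u_n(t,s)=\varphi_n(t)\varphi_n(s)[x(t)-x(s)]$, Eq.~\eqref{eq:h} reads
\[
h_n=\sqrt{Y_n}\,o_n+\lambda_n\ln\frac\Lambda{Y_n},\qquad o_n(x)=\lim_{\delta\to0}\left[\int_{-\infty}^{x-\delta}\frac{\rho_n(\bar x)\,\dd\bar x}{x-\bar x}+\rho_n(x)\ln\delta\right].
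\]
Equality of $h_1$ and $h_2$ gives
\[
\int_{-\infty}^0\frac{\rho_1(\bar x)-\rho_2(\bar x)}{x-\bar x}\,\dd\bar x=0\qquad\text{for all }x>0 .
\]
The numerator is continuous with compact support. Expanding at large $x$ shows that all its moments vanish. Hence $\rho_1=\rho_2=\rho$ and $o_1=o_2=o$.

In this coordinate $V=-\tfrac12Y\partial_x^2Y+\tfrac14(\partial_xY)^2$. By Eq.~\eqref{eq:cov}, Eq.~\eqref{eq:main} becomes
\[
-\tfrac12\partial_x^3Y_n=\rho\,\partial_xo-o\,\partial_x\rho+\partial_x(\rho^2).
\]
The right side does not depend on $n$, and $Y_1=Y_2$ for $x\ge0$. So $Y_1=Y_2$ on their common domain, and the times $t=t_a+\int_0^x\dd x/Y_n$ agree there. Each domain ends where $t\to-\infty$, so $x_1=x_2$. Finally, $\lambda_n=\rho\sqrt{Y_n}$ gives $\lambda_1=\lambda_2$ before $t_b$, and both are constant afterwards.
\end{proof}

\subsection{The permanent record and its maximal size}

A correlator that straddles the protocol keeps a record that does not decay, as found in Ref.~\cite{V2}. For $p_0>0$, Eq.~\eqref{eq:kin} and Proposition~\ref{p:thermal} give, as $s\to-\infty$ and $t\to\infty$,
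\begin{equation}
u(t,s)\sim\frac{e^{p_ft-p_0s+\Theta}}{2\sqrt{p_0p_f}},\qquad \Theta=\int_{-\infty}^0(y-p_0)\,\dd t+\int_0^\infty(y-p_f)\,\dd t .
\label{eq:Theta}
\end{equation}
For two equal-work protocols, the ratio of the straddling correlators $G_{LL}$ thus tends to $e^{-(\Theta_1-\Theta_2)/2}$ at any link strength.

We ask how large $\Theta$ can be. Fix $p_0>0$ and $Q>0$. Consider all closed protocols supported in $[0,L]$ that do the work $4C(p_f^2-p_0^2)$, where $p_f=p_0+Q$. A fixed pulse at the start of the window has $\Theta$ independent of $L$, so any growth of $\sup\Theta$ is memory at equal work.

\begin{proposition}\label{p:cap}
As $L\to\infty$:
\begin{enumerate}
\item[(i)] If the link is restricted to $|\lambda|\le\lambda_A$, with $\lambda_A>0$, then
\begin{equation}
\boxed{\;\sup\Theta=\tfrac12\left(\sqrt{p_f^2+2\lambda_A^2}-p_f\right)L+o(L).\;}
\label{eq:cap1}
\end{equation}
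\item[(ii)] If the link is unrestricted, then
\begin{equation}
\boxed{\;\ln\sup\Theta=(1+o(1))\,\frac{\sqrt{2QL}}\pi=(1+o(1))\sqrt{\frac{2(T_f-T_0)L}\pi}.\;}
\label{eq:cap2}
\end{equation}
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:cap}. For a weak link the slope in Eq.~\eqref{eq:cap1} is $\lambda_A^2/(2p_f)$, which is $\pi$ times the adiabatic temperature shift of Ref.~\cite{V2}. For a strong link it is $\lambda_A/\sqrt2$, linear rather than quadratic in the coupling.

Equation~\eqref{eq:cap2} has no perturbative counterpart. A stronger link makes the clock run faster, so a given change of $j$ is slower in clock time and produces less entropy. The link can therefore be raised exponentially and lowered again at a fixed total cost.

%=====================================================================
\section{Discussion}
\label{sec:discussion}

\paragraph{What the analysis establishes.} In the infrared limit, the equal-work question of Ref.~\cite{V1} has a three-part answer that holds at every link strength. The late-time values of $\langle\OO\rangle$, $G_{LL}$ and $G^R_{LR}$ depend on the protocol only through $g_f$ and $W$. The approach of $\langle\OO\rangle$ to its limit is exponentially fast but determines the protocol uniquely. The straddling correlator keeps a permanent offset, whose maximal growth is given by Proposition~\ref{p:cap}.

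\paragraph{Relation to earlier work.} The action~\eqref{eq:soft} and the linearized kernel $(z-2)Z(z)$ are those of Refs.~\cite{LKF,LF}, and the clock record is due to Ref.~\cite{V2}. The new ingredient is the energy identity~\eqref{eq:id2}, used in all clocks at once. It confines the solution, so relaxation is proved rather than assumed. The Cauchy--Schwarz step behind Eq.~\eqref{eq:cap2} is a version of the thermodynamic-length argument~\cite{SB}, which here holds without a slow-driving approximation.

\paragraph{Limits of the present work.} We have not proved that the finite-$J$ Kadanoff--Baym equations converge to Eq.~\eqref{eq:main}. That step rests on the power counting of Sec.~\ref{sec:largeN}. Late times and large $L$ are taken after $N\to\infty$ and $J\to\infty$, so at finite $J$ the optimal protocols apply only while $g$ and the switching rate stay well below $J$. Proposition~\ref{p:inject} is a uniqueness statement and gives no stable reconstruction from noisy data. We assumed equal initial temperatures and switching of finite duration, and we did not treat entanglement or out-of-time-order correlators.

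%=====================================================================
\section{Conclusions}
\label{sec:conclusions}

The low-energy dynamics of two independently disordered SYK systems with a time-dependent link can be followed to all orders in $g/T$ and for all times. The logarithmic susceptibility does not produce a long-lived memory in the link, because opening the link heats the systems to a temperature of at least order $g$. What lasts is a shift of the clock. Its maximal size at given work grows linearly with the duration for a bounded link and as a stretched exponential for an unrestricted one. Unequal initial temperatures, for which the two systems no longer share a clock, remain an open problem.

%=====================================================================
\appendix

\section{Local existence and absence of blow-up}
\label{app:exist}

Put $\Phi(t,s)=\int_s^tw$ and $\ell(t,s)=\int_s^te^{2\Phi(t,r)}\dd r$. Then $u=e^{-\Phi}\ell$ and $1/u=-e^{-\Phi}\partial_s\ln\ell$. Integrating Eq.~\eqref{eq:h} by parts gives
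\begin{equation}
h(t)=\int_{t_0}^t\dd s\,(\dot\lambda+\lambda w)(s)\,e^{-\Phi(t,s)}\ln[\Lambda\ell(t,s)] .
\label{eq:hw}
\end{equation}
The logarithm equals $\ln[\Lambda(t-s)]$ plus the logarithm of an average of $e^{2\Phi}$. So $h$ is a causal functional of $w$ that is Lipschitz on bounded sets in the supremum norm. Picard iteration for
\[
\dot w=p_0^2-w^2+\lambda h+\lambda^2-2\int_{t_0}^t\dot\lambda h,\qquad w(t_0)=p_0,
\]
gives a unique local solution, which continues as long as $w$ is bounded.

Fix a bounded time interval and let $M(t)=2+\max_{s\le t}w(s)$. Since $w\ge0$, we have $0\le\ln[\ell/(t-s)]\le2\Phi$, and
\[
\int we^{-\Phi}\,\dd s\le1,\qquad\int w\,\Phi\,e^{-\Phi}\,\dd s\le1 .
\]
All contributions to Eq.~\eqref{eq:hw} are therefore bounded, except possibly $\int\lambda we^{-\Phi}\ln[\Lambda(t-s)]\,\dd s$. Split this integral at $t-s=1/M$. Using $w\le M$ on the near part and $\int we^{-\Phi}\le1$ on the rest bounds it by $K\ln M$. Thus $|h|\le K\ln M$ and $\dot w\le K\ln M$, so $M$ stays finite.

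\section{The relaxation rate}
\label{app:rate}

Let $\lambda_f\ne0$ and $\zeta=j-\lambda_f/\sqrt{p_f}$. The proof of Proposition~\ref{p:thermal}(i) shows that $X=|\zeta|+|\zeta'|+|\zeta''|$ is bounded and tends to zero. After $t_1$, Eqs.~\eqref{eq:int} and~\eqref{eq:hB} give
\begin{equation}
2B=\frac{\EE_f+\lambda_f^2+\lambda_f^2\ln(2\Lambda/y)-V}{\lambda_f\sqrt y},\qquad y=\frac{\lambda_f^2}{j^2}.
\label{eq:Blocal}
\end{equation}
The left side is linear in $\zeta$. By Eq.~\eqref{eq:kin}, the right side is a smooth local function of $\zeta,\zeta',\zeta''$. Expanding it gives
\begin{equation}
\zeta''-(4+2\eta)\zeta+2\eta B=\mathcal N,\qquad\mathcal N=O(X^2)\quad(\sigma\to\infty).
\label{eq:lin}
\end{equation}
We use Eq.~\eqref{eq:lin} to define $\mathcal N$ for all $\sigma$; it is bounded. On $e^{z\sigma}$ the left side acts as multiplication by
\[
P(z)=z^2-4+\eta\Big[\sum_m\frac{2z}{m(m+z)}-2\Big]=(z-2)Z(z).
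\]
Thus $1/P$ is analytic for $-\gamma_*<\operatorname{Re}z<2$, the pole of $P$ at $z=-1$ being a zero of $1/P$. At large $|\operatorname{Im}z|$ in this strip, $P=z^2+O(\ln|z|)$ and $P'=2z+O(1/|z|)$.

Fix $0<\gamma<\gamma_*$. On the lines $\operatorname{Re}z=\pm\gamma$, the functions $1/P$, $z/P$ and $z^2/P-1$ are square integrable together with their derivatives. Shifting the contour from the imaginary axis to these lines shows that their inverse transforms are integrable with weight $e^{\gamma|\sigma|}$. Convolving Eq.~\eqref{eq:lin} with them gives
\[
X\le|\mathcal N|+\Gamma*|\mathcal N|,\qquad\Gamma\ge0,\qquad\int\Gamma(\sigma)\,e^{\gamma|\sigma|}\dd\sigma<\infty .
\]

Let $\omega_n=\min(e^{\gamma\sigma},n)$, which obeys $\omega_n(\sigma)\le e^{\gamma|\sigma-\bar\sigma|}\omega_n(\bar\sigma)$. Then $\sup\omega_nX\le K\sup\omega_n|\mathcal N|$, with $K$ independent of $n$. Choose $\sigma_*$ so that $|\mathcal N|\le X/(2K)$ for $\sigma\ge\sigma_*$. This gives
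\[
\sup\omega_nX\le Ke^{\gamma\sigma_*}\sup|\mathcal N|+\tfrac12\sup\omega_nX .
\]
Letting $n\to\infty$, we obtain $X=O(e^{-\gamma\sigma})$. The same bound holds for $y-p_f$, for $V-p_f^2$ and, by Eq.~\eqref{eq:Blocal}, for $B$. Finally, $y-p_f$ is integrable at late times, so $\sigma=p_ft+O(1)$.

\section{Proof of Proposition~\ref{p:cap}}
\label{app:cap}

Here $K$ may depend on $p_0$, $Q$ and $\lambda_A$, but not on $L$ or the protocol.

\paragraph{Preliminary estimates.} Let $c=j-b_1=\int_0^\infty e^{-x}j(\sigma-x)\,\dd x$, so that $c'=b_1$. We have $Q=2\sum_m\int b_m^2$, and Plancherel's theorem gives $m^{-2}\int b_1^2\le\int b_m^2\le m^{-2}\int j'^2$. Hence
\begin{equation}
\frac{\pi^2}4\int c'^2\le Q\le\frac{\pi^2}4\int j'^2,\qquad\int B^2\le K,\qquad\int R\le\frac Q2 .
\label{eq:Qbounds}
\end{equation}
In particular, $|c(\bar\sigma)-c(\sigma)|^2\le K|\bar\sigma-\sigma|$. The weight in Eq.~\eqref{eq:quad} is a probability density, and in the corresponding $L^2$ norm both $j-c(\sigma)$ and $B$ are bounded by $K$. Since also $p_0\le\SS\le p_f$,
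\begin{equation}
\left|y-\tfrac12c^2\right|\le K(1+|c|).
\label{eq:yc}
\end{equation}
At $t=0$ we have $c=0$. After $t=L$, $c$ decays as $e^{-\sigma}$, so Eq.~\eqref{eq:Qbounds} gives $|c|\le K$ at $t=L$. Thus $p_0\le y\le K$ at both ends.

Before the window $y'=2(y-p_0)$, and after it $y'=-2(y-p_f)$. With $D=\sigma(L)-\sigma(0)$, Eq.~\eqref{eq:Theta} becomes
\begin{equation}
\Theta=D-p_fL+\frac12\ln\frac{y(0)\,y(L)}{p_0p_f}=D-p_fL+O(1).
\label{eq:ThetaD}
\end{equation}

\paragraph{Upper bound in (i).} Integrate Eq.~\eqref{eq:id1} over the window in $\sigma$. We have
\[
\int y\,\dd\sigma=\int y^2\dd t\ge\frac{D^2}L,\qquad\int j^2\dd\sigma=\int\lambda^2\dd t\le\lambda_A^2L,\qquad\Big|\int jB\,\dd\sigma\Big|\le K\sqrt L,
\]
and $y'$ is bounded at the ends. Therefore
\[
(D/L)^2\le p_f\,D/L+\tfrac12\lambda_A^2+O(L^{-1/2}).
\]
This gives $D/L\le p_A+o(1)$, with $p_A=\tfrac12\big(p_f+\sqrt{p_f^2+2\lambda_A^2}\big)$. Equation~\eqref{eq:ThetaD} yields the bound.

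\paragraph{Lower bound in (i).} We specify $j$ and use Proposition~\ref{p:quad}. Choose a smooth, compactly supported burst $\beta$ with $Q[\beta]=Q$ and $\sup|\beta|$ small. A bump multiplied by a rapid oscillation will do, because the weight of $|\tilde j|^2$ in $Q$ grows as $|k|$.

Let $\xi_n$ begin a clock time $\sqrt n$ after the burst, rise smoothly to $1$ over $\sqrt n$, stay there for a clock time $n$, and fall to zero over $\sqrt n$. Put $j=A\beta+a\xi_n$, with $a>0$ fixed and $p_f+a^2/2<p_A$. By Eq.~\eqref{eq:Qbounds}, $Q[\xi_n]\to0$. So some $A=1+o(1)$ makes $Q[j]=Q$ exactly.

During the burst, Eq.~\eqref{eq:yc} bounds $y$, so $|\lambda|\le\lambda_A$ if $\sup|\beta|$ is small enough. At clock times more than $\sqrt n/2$ after the burst, $j'$, $B$, $R$ and $p_f-\SS$ are uniformly $o(1)$. Equation~\eqref{eq:quad} then gives $y=p_f+j^2/2+o(1)$ on the support of $\xi_n$. There $\lambda^2=j^2y<2p_A(p_A-p_f)=\lambda_A^2$ for large $n$.

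The duration is $L_n=n/(p_f+a^2/2)+o(n)$, so $\Theta=\tfrac12a^2L_n+o(n)$. Take the largest $n$ with $L_n\le L$, and then let $a^2/2\uparrow p_A-p_f$.

\paragraph{Upper bound in (ii).} By Eq.~\eqref{eq:yc} there is a constant $K_0$ such that $y\le\tfrac12(|c|+K_0)^2$ everywhere and $|c|\le K_0$ at both ends. Since $L=\int\dd\sigma/y$, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:Qbounds} give
\[
\left(\int\frac{|c'|\,\dd\sigma}{|c|+K_0}\right)^2\le\int c'^2\dd\sigma\int\frac{\dd\sigma}{(|c|+K_0)^2}\le\frac{4Q}{\pi^2}\cdot\frac L2 .
\]
The integral on the left is the total variation of $\ln(|c|+K_0)$ over the window. It is at least $\ln[(\max|c|+K_0)^2/(2K_0^2)]$. Hence $y\le K_0^2e^{\sqrt{2QL}/\pi}$ and $D\le LK_0^2e^{\sqrt{2QL}/\pi}$, which gives the bound.

\paragraph{Lower bound in (ii).} Let $\phi_D$ be smooth, supported on $[0,D]$ and symmetric about $D/2$. Take $\phi_D=\sqrt\sigma$ on $[1,D/2-1]$, with a fixed shape on $[0,1]$ and slope $O(D^{-1/2})$ in the middle. Then $\int\phi_D'^2=\tfrac12\ln D+O(1)$.

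Put $j=A\phi_D$, with $A$ chosen so that $Q[j]=Q$. By Eq.~\eqref{eq:Qbounds},
\[
A^2\ge\frac{8Q}{\pi^2(\ln D+O(1))}.
\]
Also $A\le K$, because the fixed rise on $[0,1]$ bounds $Q[\phi_D]$ from below. Thus $|j-c|\le\sup|j'|\le K$. For any $\delta>0$, Eq.~\eqref{eq:yc} then gives $y\ge\tfrac12(1-\delta)j^2$ wherever $j$ exceeds a constant $K_\delta$.

The rest of $[0,D]$ has length $O(1+A^{-2})=O(\ln D)$, and $y\ge p_0$ there. The duration therefore satisfies
\[
L_D\le\frac{4\ln D+O(1)}{(1-\delta)A^2}+O(\ln D)\le\frac{1+o(1)}{1-\delta}\,\frac{\pi^2\ln^2D}{2Q}.
\]
For $\ln D=(1-\delta)\sqrt{2QL}/\pi$ and large $L$, the protocol fits in $[0,L]$. Equation~\eqref{eq:ThetaD} gives $\Theta=D(1+o(1))$. Letting $\delta\to0$ completes the proof.

\end{document}
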